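\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\title[The exact form of Pl\"unnecke's inequality]{On the maximal size of iterated sumsets: the exact form of Pl\"unnecke's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A,B$ be finite subsets of an abelian group with $|A+B|\le K|A|$. For every $h\ge2$ and every real $K\ge K_h$, we prove that $|hB|\le\binom{K+h-1}{h}|A|$. The bound is attained for every integer $K$, and we describe the cases of equality. We also prove an inverse theorem: if the bound is nearly attained, then $A$ is close to a coset of a finite subgroup. It follows that the extremal function jumps at every large integer, and that sumsets in the circle obey a bound which is smaller by a constant factor.
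\end{abstract}
\maketitle

\section{\bf Introduction}

For a subset $B$ of an abelian group and an integer $h\ge2$, let $hB$ be the set of sums of $h$ elements of $B$. The inequality of Pl\"unnecke and Ruzsa \cite{Pl,Ru} states that, for finite nonempty sets $A$ and $B$,
\begin{equation}\label{Pl}
|A+B|\le K|A|\quad\Longrightarrow\quad |hB|\le K^h|A|.
\end{equation}
Let $P_h(K)$ be the supremum of $|hB|/|A|$ over all pairs with $|A+B|\le K|A|$, in all abelian groups. For real $t$, put
$$\Phi(t)=\binom{t+h-1}{h}=\frac{t(t+1)\cdots(t+h-1)}{h!}.$$

Bienvenu and Hennecart \cite{BH} asked which tuples occur as the densities of $A,2A,\dots,hA$ for a set of integers $A$, or as their Haar measures $\mu$ for a subset $A$ of $\T=\R/\Z$. The theorems of Kneser and Raikov bound these quantities from below, while \eqref{Pl} bounds them from above. The upper edge of their problem is thus the search for the best form of \eqref{Pl}. We find this form when $K$ is large.

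\begin{theorem}\label{exact}
For every $h\ge2$ there exists $K_h$ with the following property. Let $K\ge K_h$ be real and let $A,B$ be finite nonempty subsets of an abelian group with $|A+B|\le K|A|$. Then
$$|hB|\le\binom{K+h-1}{h}|A|.$$
Equality holds if and only if $K$ is an integer, $A$ is a coset of a subgroup $H$, the set $B$ meets exactly $K$ cosets of $H$, and $hB$ is a union of $\Phi(K)$ cosets of $H$.
\end{theorem}

In particular $P_h(K)=\Phi(K)$ for every large integer $K$. Between consecutive integers the bound can be improved.

\begin{theorem}\label{jump}
Let $n=\lfloor K\rfloor$. As $K\to\infty$,
$$P_h(K)=\Phi(n)\Big(1+(1+o(1))\frac{K-n}{n}\Big).$$
\end{theorem}

Since $\Phi(n+1)=\Phi(n)(1+h/n)$, the function $P_h$ is discontinuous at every large integer. Both results rest on an inverse theorem.

\begin{theorem}\label{stab}
For $h\ge2$ and $\epsilon>0$ there exist $c>0$ and $K_0$ such that the following holds. If $K\ge K_0$, $|A+B|\le K|A|$ and $|hB|\ge(1-c)K^h|A|/h!$, then there is a coset $a+H$ of a finite subgroup such that $|A\triangle(a+H)|\le\epsilon|H|$ and $B$ meets at most $K$ cosets of $H$.
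\end{theorem}

\begin{ex}\label{ex1}
Let $H$ be a finite group and $e_1,\dots,e_n$ a basis of $\Z^n$, where $n=\lfloor K\rfloor$. In $H\times\Z^n$, take $B=\bigcup_i(e_i+H)$ and $A\subset H$ of size $\lceil n|H|/K\rceil$. Then $|A+B|\le K|A|$ and $|hB|=\Phi(n)|H|$. Letting $|H|\to\infty$ gives $P_h(K)\ge\Phi(n)K/n$.
\end{ex}

\begin{ex}
The bound cannot be lowered by assuming $A=B$, if $h\ge3$. Let $K$ be an integer, let $H$ be a product of $h$ cyclic groups of distinct large prime orders, and let $R\subset H$ be the union of the factors. Then $hR=H$ and $|2R|=o(|H|)$ as the primes grow. The set $A=H\cup\bigcup_{i<K}(e_i+R)$ satisfies
$$|A|\sim|H|,\qquad |2A|\sim K|H|,\qquad |hA|=\Phi(K)|H|.$$
Replacing $e_i$ by $(h+1)^i$ modulo a further large prime makes the group cyclic. So the bound is also sharp for the densities of periodic subsets of $\N$.
\end{ex}

\begin{ex}
The hypothesis on $K$ is necessary. If $A=B$ is a basis of $\Z^{2K-1}$, then $|2A|=K|A|$ and $|hA|/|A|=\Phi(2K-1)/(2K-1)$. For $K=2^{h-2}$ and $h\to\infty$, this is asymptotic to $2\Phi(K)$.
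\end{ex}

The circle has no proper subgroup of positive measure, and Theorem \ref{stab} turns this into a stronger inequality.

\begin{theorem}\label{circle}
For every $h\ge2$ there exist $c_h>0$ and $K'_h$ such that the following holds. If $A$, $2A$ and $hA$ are measurable subsets of $\T$, $\mu(A)>0$, $K\ge K'_h$ and $\mu(2A)\le K\mu(A)$, then
$$\mu(hA)\le(1-c_h)\frac{K^h}{h!}\mu(A).$$
\end{theorem}

By Theorem \ref{stab} with $\epsilon=1/3$, the same bound holds for the cardinalities of finite sets of integers. Finally, for two summands a separate argument covers every integer $K$.

\begin{theorem}\label{two}
For every integer $K\ge1$ we have $P_2(K)=\binom{K+1}2$.
\end{theorem}

We now compare with earlier work. The exponent $h$ in \eqref{Pl} is known to be optimal; see \cite{Ru2}. Petridis \cite{Pe} gave a short proof of \eqref{Pl}, and his minimal sets are our starting point. Eliahou and Mazumdar \cite{EM} used Macaulay's theorem to sharpen the bounds on $|hA|$ in terms of a single $|iA|$, and Hegde \cite{He} proved inverse and stability theorems for an inequality of that kind. Tao asked for the largest value of $|hA|/|A|$ among sets of integers of doubling $K$ \cite[Problem 4.8]{CL}. Han and Zhong \cite{HZ} answered this when $K$ is fixed and $h$ is large, which is the regime opposite to ours.

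Three questions are not settled here. We do not determine $P_h(K)$ for $h\ge3$ and small $K$. We do not find the best $c_h$ in Theorem \ref{circle}. For asymptotic densities, our upper bound covers periodic sets, but not all sets that have a density.

The proof replaces $B$ by a random sample of about $K\log K$ elements, and counts the sums from the sample through their cheapest representations. When this count is nearly sharp, two translates $A+b$ that meet must typically almost coincide, and this produces the subgroup. Counting by minimal representations is classical; see \cite{NR,EM}. Our resampling of a representation is akin to the recombination step in \cite{NNZ}.

The next section reduces Theorems \ref{exact}--\ref{stab} to one proposition and proves Theorem \ref{two}. Section \ref{S3} treats the circle, and Section \ref{S4} proves the proposition.

\section{\bf Sumsets in abelian groups}
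\subsection{A preliminary reduction}
Call a pair $(X,B)$ of finite nonempty sets \emph{minimal} if $|X'+B|/|X'|\ge|X+B|/|X|$ for all nonempty $X'\subset X$. We use two known inequalities. For a minimal pair with $K=|X+B|/|X|$, Petridis \cite{Pe} proved that
\begin{equation}\label{Pet}
|X+jB|\le K^j|X|\qquad(j\ge1).
\end{equation}
For all finite nonempty $U,B_1,\dots,B_h$, Ruzsa \cite{Ru} proved that
\begin{equation}\label{Ruz}
|B_1+\dots+B_h|\le|U|^{1-h}\prod_{j=1}^h|U+B_j|.
\end{equation}
The integer $h$ is fixed from now on. Asymptotic notation refers to a sequence of pairs, whose ambient groups may vary.

\begin{prop}\label{main}
Consider a sequence of minimal pairs $(X,B)$ such that $K=|X+B|/|X|\to\infty$ and $|hB|\ge(1-o(1))K^h|X|/h!$. Then, from some term on, $X$ lies in a coset of a finite subgroup $H$ with $|H|\sim|X|$. The number $m$ of cosets of $H$ that meet $B$ satisfies $m\sim K$, and
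$$|X+B|=m|H|-\tau m(|H|-|X|),\qquad 0\le\tau=o(1).$$
\end{prop}

We deduce Theorems \ref{exact}, \ref{jump} and \ref{stab}. Failure of Theorem \ref{exact}, of Theorem \ref{stab}, or of the upper bound in Theorem \ref{jump} would give a sequence of counterexamples with
$$K\to\infty,\qquad|A+B|\le K|A|,\qquad|hB|\ge(1-o(1))K^h|A|/h!.$$
Choose a nonempty $X\subset A$ minimising $K'=|X+B|/|X|$. Then $K'\le K$, and $K'\to\infty$ by \eqref{Pet}. So Proposition \ref{main} applies to $(X,B)$. Since
$$|hB|\le\Phi(m)|H|\sim K'^h|X|/h!,$$
we have $|X|\sim|A|$. Moreover
$$K|X|\ge|X+B|=m|X|+(1-\tau)m(|H|-|X|),$$
so $m\le K$. This proves Theorem \ref{stab}. The same inequality gives
\begin{equation}\label{g}
\frac{|hB|}{|A|}\le\frac{\Phi(m)|H|}{|X|}\le g(m),\qquad\text{where } g(t)=\Phi(t)\Big(1+\frac{K-t}{(1-\tau)t}\Big).
\end{equation}
As $g(t)=\frac{\Phi(t)}t\cdot\frac{K-\tau t}{1-\tau}$, its logarithmic derivative on $[1,K]$ is at least $\frac1{2K}-\frac{\tau}{(1-\tau)K}$, which is eventually positive. Hence
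$$g(m)\le g(\lfloor K\rfloor)\le g(K)=\Phi(K).$$
Together with Example \ref{ex1}, this gives Theorem \ref{jump} and the inequality in Theorem \ref{exact}. If $|hB|=\Phi(K)|A|$, then $m=K$, so $|H|=|X|$, and \eqref{g} forces $X=A$ and $|hB|=\Phi(m)|H|$. These are the stated conditions for equality. They are clearly sufficient.

\subsection{Twofold sumsets}
We prove Theorem \ref{two}; the lower bound is Example \ref{ex1}. The differentiation below is a standard device for spaces of matrices of bounded rank, going back to Flanders \cite{Fl}.

We may assume that the group $G$ is finitely generated. Let $\mathbf A,\mathbf B,\mathbf W$ be the spans of $A,B,A+B$ in $\C[G]$. For $y\in\mathbf B^t$ define
$$L_y:\mathbf A^t\to\mathbf W,\qquad L_y(a)=\sum_iy_ia_i.$$
Let $t$ be least such that no $L_y$ is injective; then $t\ge2$. Over the Zariski open set where $L_y$ has maximal rank, the kernels form a vector bundle. Its total space $\mathcal V$ is irreducible.

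On a dense open subset of $\mathcal V$, we have $a\neq0$ and any $t-1$ of the $y_i$ define an injective map. There $a_t\ne0$. Twisting by a character $G\to\C^*$ preserves $\mathcal V$. Therefore every character is nonzero on $a_t$ throughout some dense open subset of $\mathcal V$. Since $\C[G]$ is a finite product of Laurent polynomial rings, we can fix $(y,a)\in\mathcal V$ such that any $t-1$ of the $y_i$ define an injective map and $a_t$ is not a zero divisor.

Given $b\in\mathbf B$, move $y_t$ to $y_t+\epsilon b$ and let $a$ vary smoothly in the kernel. Differentiating $\sum y_ia_i=0$ at $\epsilon=0$ gives $ba_t\in\sum_iy_i\mathbf A$. Multiplying by $\mathbf B$, we see that $a_t$ maps the span of $2B$ injectively into $\sum_iy_i\mathbf W$.

Every antisymmetric matrix $(a_{ij})$ with entries in $\mathbf A$ yields a relation $\sum_iy_iw_i=0$, with $w_i=\sum_{j\ne i}y_ja_{ij}\in\mathbf W$. By the choice of $y$, the $w_i$ determine the matrix. Hence
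$$|2B|\le t|A+B|-\binom t2|A|\le\Big(\binom{K+1}2-\frac{(K-t)(K-t+1)}2\Big)|A|.$$
As $K-t$ is an integer, the theorem follows.

\section{\bf Measures of sumsets in the circle}\label{S3}
We deduce Theorem \ref{circle} from Theorem \ref{stab}. Let $B$ be the closure of $A$. Fix a small $\epsilon>0$ and a compact set $X$ of density points of $A$ with $\mu(X)\ge(1-\epsilon)\mu(A)$. Translation is continuous in $L^1$, so for each $b\in B$ the set $A+b$ lies in $2A$ up to a null set. Thus every point of $X+B$ is a density point of $2A$, and $\mu(X+B)\le\mu(2A)$.

For a prime $p$ and a compact set $Y$, let $Y_p$ be the set of $j\in\Z/p\Z$ such that $j/p$ is within $1/p$ of $Y$. As $p\to\infty$,
$$|X_p|/p\to\mu(X),\qquad\limsup|X_p+B_p|/p\le\mu(X+B).$$
If $z\in hB$, rounding each summand up or down as needed shows that $\lfloor pz\rfloor\in hB_p$. So $|hB_p|\ge p\mu(hA)$.

Put $K'=K/(1-2\epsilon)$, so that $|X_p+B_p|\le K'|X_p|$ for large $p$. Let $c_h$ be the constant of Theorem \ref{stab} for the tolerance $1/3$, and suppose that $|hB_p|\ge(1-c_h)K'^h|X_p|/h!$. Then either $|X_p|=1$, which is false for large $p$, or $|X_p|\ge2p/3$. The latter gives $|hB_p|\le\frac32|X_p|$, which is false for large $K$. Letting $p\to\infty$ and then $\epsilon\to0$ proves the theorem.

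For $h\ge3$, the factor $1-c_h$ cannot be smaller than $(1-1/h)^{h-1}$. Indeed, let $\Gamma$ be the Cantor set of numbers in $[0,1]$ with digits $0$ and $h$ in base $h+1$. Then $2\Gamma$ is null and $h\Gamma=[0,h]$. For generic $g_1,\dots,g_n$ and small $\ell$, the set $A=[0,(h-1)\ell]\cup\bigcup_i(g_i+\ell\Gamma)$ has
$$\mu(A)=(h-1)\ell,\qquad\mu(2A)\le(2h-2+nh)\ell,\qquad\mu(hA)\ge\Phi(n)h\ell.$$

\section{\bf Iterated sumsets of nearly maximal size}\label{S4}
We now prove Proposition \ref{main}. Write $W=X+B$, $Z=hB$ and $\theta=1-1/h$.

\subsection{Preliminary lemmas}
Fix one representation of each element of $Z$ as a sum of $h$ elements of $B$. Choose $z\in Z$ uniformly, and list its summands in random order as $\mathbf b=(b_1,\dots,b_h)$. The $b_j$ have a common law $\nu$. If $b_1\in X+g$, then $z\in X+(h-1)B+g$. So \eqref{Pet} gives, with $C=2\cdot h!$ and from some term on,
\begin{equation}\label{pack}
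\nu(X+g)\le C/K\qquad\text{for all }g.
\end{equation}
For nonempty $V\subset X$ put $\phi_V(w)=\nu(w-V)$. If $x$ is uniform in $V$ and $b$ is independent of law $\nu$, then $x+b$ has law $\phi_V/|V|$ and lies in $W$. Hence
\begin{equation}\label{low}
\P\big(\phi_V(x+b)<t/K\big)\le t|X|/|V|\qquad(t>0).
\end{equation}
Let $N=h\lceil K\log K\rceil$, and let $s_1,\dots,s_N$ be independent with law $\nu$. Put $S=\{s_1,\dots,s_N\}$ and $f(V)=\E|V+S|$, so that $f(V)\le K|X|$.

\begin{lm}\label{sample}
Fix $\eta>0$. Uniformly for $V\subset X$ with $|V|\ge\eta|X|$, we have $\E|V+hS|\ge(1-o(1))|Z|$.
\end{lm}
\begin{proof}
Split the $s_i$ into $h$ batches of equal length. Fix $\epsilon>0$ and define constants by
$$\Lambda_0=1,\qquad t_j=\epsilon\eta/\Lambda_{j-1},\qquad\Lambda_j=C\Lambda_{j-1}/t_j.$$
Take $x_0$ uniform in $V$, with $x_0$, $\mathbf b$ and the sample independent. At step $j=1,\dots,h$, let $b'_j$ be the first member of the $j$th batch for which $x_j=x_{j-1}+b_j-b'_j$ lies in $V$. We stop if there is none, or if $\phi_V(x_{j-1}+b_j)<t_j/K$.

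We claim that
$$\P(\text{step $j$ is completed},\ x_j=x',\ \mathbf b=\mathbf c)\le\Lambda_j\P(\mathbf b=\mathbf c)/|V|.$$
This holds for $j=0$. Given $x_{j-1}=x$ and $\mathbf b=\mathbf c$, step $j$ is completed with $x_j=x'$ with probability at most $\nu(x+c_j-x')K/t_j$. Summing over $x\in V$ and using \eqref{pack} gives at most $C/t_j$. The claim follows by induction.

By the claim and \eqref{low}, we stop at step $j$ with probability at most
$$\Lambda_{j-1}t_j/\eta+(1-t_j/K)^{N/h}=\epsilon+o(1).$$
If we never stop, then $x_0+z=x_h+b'_1+\dots+b'_h\in V+hS$. For given $S$ and $x_0$, the event $x_0+z\in V+hS$ has probability at most $|V+hS|/|Z|$. So $\E|V+hS|\ge(1-h\epsilon-o(1))|Z|$, and $\epsilon$ is arbitrary.
\end{proof}

Let $u_1,\dots,u_N$ be uniform in $[0,1]$, independent of each other and of the sample. Given a function $\omega:V\to\R$, assign to a sum $x+s_{i_1}+\dots+s_{i_j}$, with $x\in V$, the \emph{cost} $\omega(x)+u_{i_1}+\dots+u_{i_j}$. Call $(x,i)$ \emph{standard} if it is the cheapest representation of $x+s_i$ in $V+S$. Distinct representations of one element use distinct indices, so almost surely there are no ties.

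Let $n(x)$ be the number of $i$ for which $(x,i)$ is standard. In a cheapest representation of an element of $V+jS$, each pair $(x,i_r)$ is standard. In particular
\begin{equation}\label{count}
|V+hS|\le\sum_{x\in V}\Phi(n(x)).
\end{equation}
Say that $V$ is \emph{$\kappa$-balanced} if $f(V)-f(V\setminus T)\le\kappa|T|$ for all $T\subset V$. Any set that minimises $f(V)-\kappa|V|$ among the subsets of a given set is $\kappa$-balanced.

\begin{lm}\label{balance}
If $V\subset X$ is $\kappa$-balanced and $\kappa=O(K)$, there is a nonrandom $\omega$ such that
$$\P\big(n(x)>\kappa+K/\log K\big)=O(K^{-1/2})\qquad(x\in V).$$
Consequently $\E|V+hS|\le(\kappa^h+o(K^h))|V|/h!$.
\end{lm}
\begin{proof}
Consider
$$\Psi(\omega)=\E\sum_{w\in V+S}\ \min_{x+s_i=w}(\omega(x)+u_i).$$
This function is continuous, and its partial derivative in $\omega(x)$ is $\E n(x)$. For $\omega\ge0$, put $T_t=\{x:\omega(x)>t\}$. Then
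$$\Psi(\omega)\le f(V)+\int_0^\infty\big(f(V)-f(V\setminus T_t)\big)\,dt\le f(V)+\kappa\sum_x\omega(x).$$
So $\Psi(\omega)-(\kappa+1)\sum_x\omega(x)$ attains a maximum on $\{\omega\ge0\}$. At a maximum, $\E n(x)\le\kappa+1$ for all $x$.

Replace $(s_i,u_i)$ by an independent copy $(s'_i,u'_i)$. For $j\neq i$, the status of $(x,j)$ can change only if $s_j$ lies in $V+s_i-x$ or $V+s'_i-x$. By \eqref{pack}, the number of such $j$ has second moment $O(\log^2K)$. The Efron--Stein inequality \cite{St} bounds the variance of a function of independent variables by half the sum of the mean squared changes under such replacements. Thus $n(x)$ has variance $O(K\log^3K)$, and Chebyshev's inequality gives the first assertion. The second follows from \eqref{count}, because $n(x)\le N=O(K\log K)$.
\end{proof}

\begin{lm}\label{expand}
Uniformly for $V\subset X$, we have $f(V)\ge\big((|V|/|X|)^\theta-o(1)\big)K|X|$.
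\end{lm}
\begin{proof}
Fix $\epsilon\in(0,1)$ and put $\sigma=|V|/|X|$. If $\sigma<\epsilon$, the bound holds trivially with error $\epsilon^\theta$. Otherwise let $\kappa=f(V)/|V|+\epsilon K\le2K/\epsilon$, and let $V'\subset V$ minimise $f(V')-\kappa|V'|$. The minimum is at most $-\epsilon K|V|$, so $|V'|\ge\epsilon^3|X|/2$. Lemmas \ref{sample} and \ref{balance}, applied to $V'$, give
$$(1-o(1))K^h|X|\le(\kappa^h+o(K^h))|V|.$$
Hence $\kappa\ge(\sigma^{-1/h}-o(1))K$, and $f(V)\ge(\sigma^\theta-\epsilon-o(1))K|X|$. As $\epsilon$ is arbitrary, we are done.
\end{proof}

\subsection{The subgroup}
Let $\epsilon>0$, tending to $0$, be an admissible error term in Lemma \ref{expand}. Put $\kappa=(1+\sqrt\epsilon)K$ and let $V\subset X$ minimise $f(V)-\kappa|V|$. Comparing with $X$ and writing $\sigma=|V|/|X|$, we get
$$\sigma^\theta-\epsilon-(1+\sqrt\epsilon)\sigma\le-\sqrt\epsilon,$$
whence $1-\sigma\le\sqrt\epsilon$. We fix this $V$, together with the function $\omega$ of Lemma \ref{balance}. Thus $|V|\sim|X|$, and Lemma \ref{expand} gives
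\begin{equation}\label{cover}
\E|W\setminus(V+S)|=o(K|V|).
\end{equation}
Write $\phi=\phi_V$ and $r(g)=|V\cap(V+g)|/|V|$. By \eqref{pack}, for every $b$,
\begin{equation}\label{rmean}
\sum_{b'}\nu(b')r(b-b')=\frac1{|V|}\sum_{x\in V}\nu(V+b-x)\le\frac CK.
\end{equation}
Averaging over $b$ gives $\sum_w\phi(w)^2\le C|V|/K$.

The next lemma refines the count \eqref{count}. It shows that translates of $V$ can rarely overlap in part.

\begin{lm}\label{block}
Fix $\delta\in(0,1/2)$ and let $k=\lfloor\delta K\rfloor$. Let $(p_1,p_2),\dots,(p_{2k-1},p_{2k})$ be independent random pairs, each $p_l$ having law $\nu$. Put
$$V_l=\{x\in V:x+p_l\in V+\{p_1,\dots,p_{l-1}\}\},\qquad\sigma_l=|V_l|/|V|.$$
Then $\sum_l\E(\sigma_l^\theta-\sigma_l)\le(O(\delta^2)+o(1))K$, where the implied constant depends only on $h$.
\end{lm}
\begin{proof}
Take the $p_l$ independent of the $(s_i,u_i)$, and put $Y=\{p_1,\dots,p_{2k}\}$. Let $L=\kappa+K/\log K+h\sim K$, and call $x$ \emph{regular} if $n(x)+h\le L$. By Lemma \ref{balance}, for $1\le j\le h$ the sum of $(n(x)+h)^j$ over irregular $x$ has mean $o(K^j|V|)$. We split $V+hS$ into two parts.

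First consider $v\in V+Y+(h-1)S$. Let $l$ be least with $v-p_l\in V+(h-1)S$, and take a cheapest representation $x+s_{i_1}+\dots+s_{i_{h-1}}$ of $v-p_l$. Each $(x,i_r)$ is standard. Also $x+s_{i_r}\notin V_l+S$, by the minimality of $l$. Let $n_l(x)$ count the standard $(x,i)$ with $x+s_i\notin V_l+S$, so that $\sum_xn_l(x)=|V+S|-|V_l+S|$. The number of $v$ with this value of $l$ is at most
$$\sum_xn_l(x)\frac{(n(x)+h)^{h-2}}{(h-1)!}.$$
Conditioning on the $p_l$ and applying Lemma \ref{expand} to $V_l$, we see that the first part has mean size at most
\begin{equation}\label{part1}
\frac{K^{h-1}|V|}{(h-1)!}\sum_l\E(1-\sigma_l^\theta)+o(K^h|V|).
\end{equation}

For any other $v\in V+hS$, a cheapest representation uses only standard pairs with $x+s_i\notin V+Y$. Let $d(x)$ count the standard $(x,i)$ with $x+s_i\in V+Y$. The second part has at most $\sum_x\Phi(n(x)-d(x))$ elements, and for regular $x$,
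$$h!\,\Phi(n(x)-d(x))\le L^h-hL^{h-1}d(x)+h^2L^{h-2}d(x)^2.$$
Since $|V+Y|=|V|\sum_l(1-\sigma_l)$, it follows from \eqref{cover} that
$$\E\sum_{x\text{ regular}}d(x)\ge|V|\sum_l\E(1-\sigma_l)-o(K|V|).$$

For the quadratic term, write $d(x)\le\sum_la_l(x)$, where $a_l(x)$ counts the standard $(x,i)$ with $x+s_i\in V+p_l$. By \eqref{pack}, $\E a_l(x)^2=O(\log^2K)$. Given the $(s_i,u_i)$, the variables $a_l(x)$ coming from different pairs are independent, with mean
$$a(x)=\sum_{i:\,(x,i)\text{ standard}}\phi(x+s_i).$$
By Cauchy--Schwarz, $\sum_{x\text{ regular}}a(x)^2\le L\sum_w\phi(w)^2=O(|V|)$. Therefore
$$\E\sum_{x\text{ regular}}d(x)^2=O(k^2|V|)+O(k|V|\log^2K)\le(O(\delta^2)+o(1))K^2|V|.$$
Adding the resulting bound for the second part to \eqref{part1}, we obtain
$$\E|V+hS|\le\frac{K^h|V|}{h!}\Big(1-\frac hK\sum_l\E(\sigma_l^\theta-\sigma_l)+O(\delta^2)+o(1)\Big).$$
By Lemma \ref{sample}, the left side is at least $(1-o(1))K^h|V|/h!$.
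\end{proof}

For $w$ with $\phi(w)>0$, let $\pi_w$ be $\nu$ conditioned on $w-V$. Choose $x$ uniform in $V$, then $b$ independently with law $\nu$, and then $b'$ with law $\pi_{x+b}$. Given $w=x+b$, the variables $b$ and $b'$ both have law $\pi_w$. So $b'$ has law $\nu$.

\begin{lm}\label{period}
We have $r(b-b')\to1$ in probability.
\end{lm}
\begin{proof}
Apply Lemma \ref{block} to independent copies of $(b,b')$, and put $\psi(t)=t^\theta-t$, which is nonnegative on $[0,1]$. By \eqref{rmean}, the earlier pairs contribute at most $2C\delta$ to the mean of any $\sigma_l$. Thus $\sigma_{2l}$ exceeds $r(p_{2l}-p_{2l-1})$ by a nonnegative amount of mean at most $2C\delta$. It follows that
$$\E\psi(\sigma_{2l})\ge\E\psi(r(b-b'))-2C\delta.$$
Lemma \ref{block} now gives $\limsup\E\psi(r(b-b'))=O(\delta)$ for every $\delta$. Hence there is $\rho\to0$ such that $\P(\rho<r(b-b')<1-\rho)\to0$.

Suppose that $\P(r(b-b')\le\rho)\ge c>0$ along a subsequence. Put
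$$\phi'(x,b)=\nu\{b':x+b-b'\in V,\ r(b-b')\le\rho\}.$$
Then $\E[\phi'(x,b)/\phi(x+b)]\ge c$. By \eqref{low}, the event $\phi(x+b)<c/(4K)$ has probability at most $c/2$. Therefore $\E\min(1,K\phi'(x,b))\ge c^2/8$.

Let $k'=\lfloor k/2\rfloor$ and $k'<l\le k$. Let $\sigma'$ be the proportion of $V+p_{2l-1}$ covered by those translates $V+p_{2j-1}$, $j\le k'$, for which $r(p_{2l-1}-p_{2j-1})\le\rho$. Then $\sigma'\le\sigma_{2l-1}$ and
$$\E\sigma'=\E\big[1-(1-\phi'(x,b))^{k'}\big]\gg_c\delta.$$
Given $p_{2l-1}$, the variable $\sigma'$ is at most a sum of $k'$ independent variables in $[0,\rho]$, each of mean at most $C/K$. So $\E\sigma'^2\le C^2\delta^2+o(1)$. By H\"older's inequality,
$$\E\sigma'^\theta\ge\frac{(\E\sigma')^{2-\theta}}{(\E\sigma'^2)^{1-\theta}}\ge c_1\delta^\theta,$$
where $c_1>0$ depends only on $c$ and $h$. Thus $\E\psi(\sigma_{2l-1})\ge c_1\delta^\theta-2C\delta$ for at least $k/2$ values of $l$. For small $\delta$ this contradicts Lemma \ref{block}.
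\end{proof}

Put $\|g\|=1-r(g)$; this function is symmetric and subadditive. By Lemma \ref{period}, there is a new $\epsilon\to0$ with $\P(\|b-b'\|>\epsilon)\le\epsilon^2$. Call an element $b$ of the support of $\nu$ \emph{good} if $\P(\|b-b'\|>\epsilon\mid b)\le\epsilon$. The good elements have $\nu$-measure at least $1-\epsilon$.

Take a maximal family of good elements $y_1,\dots,y_t$ at mutual distance greater than $2\epsilon$. For at least $(1-2\epsilon)|V|$ values of $x\in V$, the law $\pi_{x+y_i}$ gives more than half of its mass to the closed $\epsilon$-ball around $y_i$. These balls are disjoint, so the corresponding points $x+y_i$ are all distinct. Thus $t(1-2\epsilon)|V|\le|W|$, and $t\le(1+o(1))K$.

Let $D=\{g:\|g\|\le2h\epsilon\}$. With probability at least $1-h\epsilon$, all of $b_1,\dots,b_h$ are good, and then $z\in h\{y_1,\dots,y_t\}+D$. Hence $(1-h\epsilon)|Z|\le\Phi(t)|D|$, which gives $|D|\ge(1-o(1))|V|$. On the other hand $\sum_gr(g)=|V|$, so $|3D|\le|V|/(1-6h\epsilon)$.

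We conclude by a classical argument (compare \cite{Fo}). For $g\in2D$, both $D$ and $D+g$ lie in $3D$, so they share more than $|D|/2$ elements. Hence $D+g$ meets $D+g'$ whenever $g,g'\in2D$. As $D=-D$, this shows that $H=2D$ is a subgroup, and $|H|\sim|V|$. Moreover
$$\sum_{\gamma\in G/H}|V\cap\gamma|^2=|V|\sum_{g\in H}r(g)\ge(1-o(1))|V||H|,$$
where $G$ is the ambient group. So some coset contains $(1-o(1))|H|$ elements of $V$. After translating $X$, we have $|X\triangle H|=o(|H|)$.

Let $m$ be the number of cosets that meet $B$. The inequalities $m|X\cap H|\le K|X|$ and $|Z|\le\Phi(m)|H|$ give
\begin{equation}\label{full}
m\sim K,\qquad|Z|\sim\Phi(m)|H|.
\end{equation}

\subsection{The exceptional elements}
Write $B=\bigcup_{i=1}^m(g_i+B_i)$, where $0\in B_i\subset H$ and the cosets $\gamma_i=g_i+H$ are distinct. Let $i_1,\dots,i_h$ be independent and uniform in $\{1,\dots,m\}$. By \eqref{full}, the following hold with probability $1-o(1)$:
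\begin{enumerate}
\item[i)] $|B_{i_1}+\dots+B_{i_h}|\ge|H|/2$;
\item[ii)] the coset $\gamma_{i_1}+\dots+\gamma_{i_h}$ arises from no other multiset of $h$ indices.
\end{enumerate}

\begin{lm}\label{base}
Let $\mathcal U\ne\emptyset$ and $\mathcal F$ be finite subsets of $G/H$. Suppose that, uniformly for $\gamma\in\mathcal U$, we have $\gamma+\gamma_i\in\mathcal F$ for all but $o(m)$ indices $i$. Then $|\mathcal F|\gg m|\mathcal U|^\theta$.
\end{lm}
\begin{proof}
Put $\lambda=|\mathcal F|/|\mathcal U|$. Double counting gives $\lambda\ge1/2$. We repeat the procedure of Lemma \ref{sample} in $G/H$, with no stopping rule. We start from $x_0$ uniform in $\mathcal U$, take $b_j=\gamma_{i_j}$, and use infinite batches of independent uniform draws from the $\gamma_i$. Each $x_j$ is then uniform in $\mathcal U$ and independent of $b_{j+1}$.

Let $q=\lceil4h\lambda\rceil$, and let $\varphi(w)$ be the proportion of $i$ with $w-\gamma_i\in\mathcal U$. A given step needs more than $q$ draws with probability at most
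$$o(1)+\frac1{|\mathcal U|}\sum_{w\in\mathcal F}\varphi(w)(1-\varphi(w))^q\le o(1)+\frac\lambda q.$$
So with probability at least $3/4-o(1)$, the sum $x_0+b_1+\dots+b_h$ lies in a set of size at most $q^h|\mathcal U|$ that depends only on the batches. By ii), this probability is at most $o(1)+h!\,q^h|\mathcal U|/m^h$. Hence $\lambda^h|\mathcal U|\gg m^h$.
\end{proof}

\begin{lm}
From some term on, $X\subset H$.
\end{lm}
\begin{proof}
Suppose that $U=X\setminus H$ is nonempty, and put $F=(U+B)\setminus(H+B)$. By minimality,
$$|F|\le|X+B|-|(X\cap H)+B|\le K|U|.$$
For a coset $\gamma$ that meets $U$, put $U_\gamma=U\cap\gamma$. Call $i$ \emph{useful} for $\gamma$ if
$$|U_\gamma+B_i|\ge\tfrac12|U_\gamma|^\theta|H|^{1/h}\qquad\text{and}\qquad\gamma+\gamma_i\notin\{\gamma_1,\dots,\gamma_m\}.$$

We claim that all but $o(m)$ indices are useful, uniformly in $\gamma$. If $i_1,\dots,i_h$ all fail the first condition, then i) fails, by \eqref{Ruz}. So only $o(m)$ indices fail it. Next suppose that $\gamma+\gamma_i=\gamma_{i^*}$ for $\beta m$ indices $i$. The map $i\mapsto i^*$ is injective and has no fixed point. For two distinct such indices $i,j$ we have $\gamma_i+\gamma_{j^*}=\gamma_{i^*}+\gamma_j$, and the multisets $\{i,j^*\}$ and $\{i^*,j\}$ differ. So ii) fails with probability at least $\beta^2-1/m$, and $\beta=o(1)$.

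For $t>0$, let $\mathcal U_t=\{\gamma:|U_\gamma|\ge t\}$. Let $\mathcal F_t$ consist of the cosets $\gamma+\gamma_i$ with $\gamma\in\mathcal U_t$ and $i$ useful for $\gamma$. Each of these contains at least $\frac12t^\theta|H|^{1/h}$ elements of $F$. By Lemma \ref{base} and the bound $t|\mathcal U_t|\le|U|$,
\begin{align*}
|F|&\ge\frac\theta2|H|^{1/h}\int_0^\infty|\mathcal F_t|\,t^{\theta-1}dt\gg m|H|^{1/h}\int_0^\infty|\mathcal U_t|^\theta t^{\theta-1}dt\\
&\ge m\Big(\frac{|H|}{|U|}\Big)^{1/h}\int_0^\infty|\mathcal U_t|\,dt=m\Big(\frac{|H|}{|U|}\Big)^{1/h}|U|.
\end{align*}
Since $m\sim K$ and $|U|=o(|H|)$, this contradicts $|F|\le K|U|$.
\end{proof}

Finally, put $T=H\setminus X$ and $T_i=H\setminus(X+B_i)$. Then $T_i\subset T$ and $T_i-B_i\subset T$. If $T$ is empty, take $\tau=0$. Otherwise define $\tau$ by $\sum_i|T_i|=\tau m|T|$. In both cases $|X+B|=m|H|-\tau m|T|$.

By convexity, $T'=T_{i_1}\cap\dots\cap T_{i_h}$ has mean size at least $\tau^h|T|$. So $|T'|\ge\tau^h|T|/2$ with probability at least $\tau^h/2$. When $\tau>0$ and this occurs, \eqref{Ruz} applied to $T'$ and the sets $-B_{i_j}$ gives
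$$|B_{i_1}+\dots+B_{i_h}|\le(2/\tau^h)^{h-1}|T|.$$
As $|T|=o(|H|)$, this would contradict i) if $\tau$ stayed away from $0$ along a subsequence. Hence $\tau=o(1)$, and Proposition \ref{main} is proved.

\end{document}
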